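\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\bs}{\boldsymbol}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{Im}

\title{Uniqueness of Lawlor necks and Joyce--Lee--Tsui expanders\\
by a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

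\begin{document}
\maketitle

\begin{abstract}
We give one short proof of two theorems of Imagi, Joyce and Oliveira dos Santos. Let $L$ be a closed Lagrangian in $\C^m$, $m\ge3$, asymptotic to a pair of transverse planes and not itself a pair of planes.
\smallskip

\noindent{\bf(a)} If $L$ is special Lagrangian, it is a Lawlor neck.
\smallskip

\noindent{\bf(b)} If $L$ is an exact expander for Lagrangian mean curvature flow, it is a Joyce--Lee--Tsui expander.
\smallskip

We apply the maximum principle to the symplectic pairing of two points on the same level set of a harmonic function on $L$. The pairing vanishes, and this makes the regular level sets ellipsoids. No Floer theory or geometric measure theory is used.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{s1}

We give a new proof of the two theorems below, which are due to Imagi, Joyce and Oliveira dos Santos \cite[Th.s 1.1 \& 1.2]{IJO}. Sections \ref{s2}--\ref{s3} explain the terminology, and Theorems \ref{main} and \ref{normal} are more precise versions.

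\begin{thm}\label{thmA}
Let $m\ge3$, and let $L$ be a closed, immersed special Lagrangian in $\C^m$, Asymptotically Conical with rate $\rho<2$, whose cone is a pair of transverse planes $\Pi_1\cup\Pi_2$. Then for some $\bs c\in\C^m$, either $L-\bs c=\Pi_1\cup\Pi_2$, or $L$ is embedded and $L-\bs c$ is the image under an element of ${\rm SU}(m)$ of a Lawlor neck $L_{\bs\phi,A}$ from Example \ref{necks}. If $\rho<0$ then $\bs c=0$.
\end{thm}

\begin{thm}\label{thmB}
Let $m\ge3$, and let $L$ be a closed, immersed, exact Lagrangian in $\C^m$ with $H=\alpha F^\perp$ for some $\alpha>0$, Asymptotically Conical with rate $\rho<2$, whose cone is a pair of transverse planes $\Pi_1\cup\Pi_2$. Then either $L=\Pi_1\cup\Pi_2$, or $L$ is embedded and is the image under an element of ${\rm U}(m)$ of a Joyce--Lee--Tsui expander $L^\alpha_{\bs\phi}$ from Example \ref{necks}.
\end{thm}

\begin{rem}
The proof in \cite{IJO} compactifies $L$ in a plumbing of cotangent bundles. It then uses Abouzaid and Smith's description \cite{AbSm} of the Fukaya category of the plumbing, and a long perturbation argument. Lotay and Neves \cite{LoNe} had earlier classified the expanders in $\C^2$.

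Theorem \ref{thmA} has recently been proved without Floer theory, in two parts. Write $\phi_1+\cdots+\phi_m=k\pi$ for the sum of the angles between the planes. Li and Wang \cite{LiWa} treat $k=1$ and $k=m-1$. They write the Lawlor neck as a gradient graph, match its asymptotics with those of $L$, and integrate a sharp trace inequality. They build on Lee \cite{Lee}, who settled the case of equal angles $\pi/m$ using ${\rm SO}(m)$ moment maps. Chang, Qiu and Zhang \cite[Th.~1.2]{CQZ} exclude necks for $2\le k\le m-2$, using a quaternionic calibration of Nance and analyticity at infinity. These papers allow singular currents, which we do not. They also show that the exactness hypothesis of \cite[Th.~1.1]{IJO} can be dropped, as we have done in Theorem \ref{thmA}. They do not cover expanders, and we know of no proof of Theorem \ref{thmB} other than that in \cite{IJO}.
\end{rem}

All these arguments must first restrict the angles between the planes, and then compare $L$ with a chosen model. We read the model off from $L$ instead. One argument then handles both theorems, all angles, and immersed $L$, and the restriction on the angles comes out as a consequence. Write $F:L\to\C^m$ for the immersion, take $\alpha=0$ in the special Lagrangian case, and suppose $L$ is connected. The steps are:
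\begin{itemize}
\item[(A)] There is a function $h:L\to(0,1)$ with $\Delta h+\alpha F\cdot\nabla h=0$ which tends to $0$ on one end and to $1$ on the other. The phase of $L$ is constant on each level set of $h$.
\item[(B)] On the set of pairs $(p,q)$ with $h(p)=h(q)$, the function $\omega(F(p),F(q))$ decays at infinity and obeys a maximum principle, so it is zero. The maximum principle comes from a determinant inequality for two Lagrangian planes of equal phase.
\item[(C)] Hence each regular level set lies in a Lagrangian plane. Differentiating the identity in (B) once shows that it is an ellipsoid, along which $L$ meets the plane at a constant angle.
\item[(D)] Each such ellipsoid and angle occur in one of the known examples. By unique continuation, $L$ is that example.
\end{itemize}
Besides the existence of the examples, we quote only textbook facts on linear elliptic equations \cite{GiTr} and the analyticity of solutions of analytic elliptic systems \cite{Morr}.

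As far as we know, (B) is new, but its ingredients have precedents. Brendle \cite{Bren} surveys two-point maximum principles in geometry. Pairs of points on a common level set of a harmonic function were used by Rosay and Rudin \cite{RoRu} and Weinkove \cite{Wein} to study convexity. Our way of imposing the constraint is the usual penalization from viscosity solutions \cite[\S3]{CIL}. The determinant inequality takes the place of the fact that transverse Lagrangians of equal phase never meet with index $0$ or $m$, which underlies Thomas and Yau \cite[Th.~4.3]{ThYa} and \cite{IJO}. The decay estimate in \S\ref{s33} is of a standard kind (compare \cite[\S3]{LoNe} and \cite[\S3.2]{Lee}), and we include its proof.

Section \ref{s2} proves the determinant inequality. Section \ref{s3} recalls the examples, and proves (A) and the two lemmas needed for (D). Section \ref{s4} contains (B), (C) and the proofs of the theorems.

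\section{Symplectic geometry}\label{s2}

Throughout, $m\ge3$. We write $J$ for multiplication by $i$ on $\C^m$, and define the Euclidean product and the symplectic form by
\[
\langle u,v\rangle=\textstyle\sum_j\bar u_jv_j=u\cdot v+i\,\omega(u,v).
\]

\subsection{Lagrangian planes and their phases}\label{s21}

An orthonormal basis $e_1,\ldots,e_m$ of a Lagrangian plane $\Pi$ is a unitary basis of $\C^m$. The {\it phase} of $\Pi$ is the $\theta\in\R/\pi\Z$ with $\det(e_1,\ldots,e_m)=\pm e^{i\theta}$.

\begin{lem}\label{frames}
Let $\Pi,\Pi'$ be Lagrangian planes with phases $\theta,\theta'$. Any unit vectors $e_1\in\Pi$ and $e_1'\in\Pi'$ extend to orthonormal bases $(e_j)$ of $\Pi$ and $(e_j')$ of $\Pi'$ with
\[
\textstyle\sum_{j=1}^m\omega(e_j,e_j')\ge-|\sin(\theta'-\theta)|.
\]
\end{lem}

\begin{proof}
Apply the singular value decomposition to $\omega$, as a pairing between the orthogonal complements of $e_1$ in $\Pi$ and of $e_1'$ in $\Pi'$. This gives bases with $\omega(e_j,e_k')=s_j\delta_{jk}$ and $s_j\ge0$ for $j,k\ge2$.

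The matrix $U=(\langle e_j,e_k'\rangle)_{j,k=1}^m$ is unitary, with $\det U=\pm e^{i(\theta'-\theta)}$. Let $V$ be $U$ with its first row and column deleted. The columns $v_2,\ldots,v_m$ of $V$ satisfy $|v_j|\le1$ and $|v_j-\bar v_j|=2s_j$. Replace them by their conjugates one at a time. By Hadamard's inequality, replacing $v_j$ changes the determinant by at most $2s_j$. Hence $|\im\det V|\le s_2+\cdots+s_m$, and also $|\det V|\le1$. By Cramer's rule $\bar U_{11}=(U^{-1})_{11}=\det V\cdot\overline{\det U}$, so
\[
|\omega(e_1,e_1')|=|\im U_{11}|\le|\im\det V|+|\im\det U|\le\textstyle\sum_{j\ge2}\omega(e_j,e_j')+|\sin(\theta'-\theta)|.\qedhere
\]
\end{proof}

\subsection{Asymptotically Conical Lagrangians}\label{s22}

Let $F:L\to\C^m$ be a Lagrangian immersion of an $m$-manifold without boundary. We put $r=|F|$, identify $T_pL$ with its image in $\C^m$, and split $F=F^\top+F^\perp$ into tangential and normal parts. We call $L$ {\it exact} if the 1-form $\omega(F,\dd F)$ is exact. For a map $f$ defined near infinity in a plane, $f=O_*(|x|^\sigma)$ means that $\nabla^kf=O(|x|^{\sigma-k})$ for every $k\ge0$.

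\begin{dfn}\label{AC}
Let $\Pi_1,\Pi_2$ be transverse Lagrangian planes through $0$. We call $L$ {\it closed and Asymptotically Conical}, with {\it rate} $\rho<2$ and {\it cone} $\Pi_1\cup\Pi_2$, if there are $T>0$, a relatively compact open set $K\subset L$, and a diffeomorphism $\varphi:\{x\in\Pi_1\cup\Pi_2:|x|\ge T\}\to L\setminus K$ such that $F(\varphi(x))-x=O_*(|x|^{\rho-1})$.
\end{dfn}

In this case $F$ is proper. For large $R$ the set $\{r\ge R\}$ contains no critical point of $r$ and has two components $E_1,E_2$, the {\it ends}. We increase $R$ when convenient. As $r\to\infty$ in $E_j$, the tangent planes converge to $\Pi_j$, $\dist(F,\Pi_j)=o(r)$, and $|F^\top|/r\to1$. Since $L$ is Lagrangian and $\cS^{m-1}$ is simply connected, near infinity $E_j$ is a graph
\begin{equation}\label{graph}
\{x+J\nabla f_j(x):x\in\Pi_j\},\qquad\text{with }\nabla f_j=O_*(|x|^{\rho-1}).
\end{equation}

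\section{Special Lagrangians and LMCF expanders}\label{s3}

\subsection{The equation $H=\alpha F^\perp$}\label{s31}

Let $H$ be the mean curvature vector of a Lagrangian $L$, and $\theta$ the phase of its tangent planes. Then $H=J\nabla\theta$, as in \cite[\S III.2]{HaLa}. Special Lagrangians have $\theta=0$, so $H=0$. Expanders for Lagrangian mean curvature flow (LMCF) are the solutions of $H=\alpha F^\perp$ with $\alpha>0$. We treat the two together.

\begin{dfn}\label{adm}
Fix $\alpha\ge0$. A Lagrangian immersion $F:L\to\C^m$ is {\it admissible} if it is as in Definition \ref{AC}, satisfies $H=\alpha F^\perp$, and is exact in case $\alpha>0$.
\end{dfn}

On an admissible $L$ define $\cL u=\Delta u+\alpha F\cdot\nabla u$, where $\Delta={\rm div}\,\nabla$. Since $\Delta F=H$, each real linear function $\ell$ on $\C^m$ restricts to a solution of
\begin{equation}\label{linear}
\cL\ell=\alpha\ell.
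\end{equation}
For the same reason, each smooth function $\chi$ of $r^2/2$ satisfies
\begin{equation}\label{radial}
\cL\chi=(m+\alpha r^2)\chi'+|F^\top|^2\chi''.
\end{equation}

Next, $\nabla\theta=-JH=-\alpha(JF)^\top$, that is, $\dd\theta=-\alpha\,\omega(F,\dd F)$. So the phase lifts to a real function $\theta:L\to\R$. This is our only use of exactness. Taking the divergence gives $\Delta\theta=-\alpha JF\cdot H=-\alpha F\cdot\nabla\theta$, so
\begin{equation}\label{phase}
\cL\theta=0.
\end{equation}
As $E_j$ is connected and its tangent planes converge, $\theta$ has a limit $\theta_j\in\R$ at infinity in $E_j$.

We will need the following form of unique continuation.

\begin{lem}\label{cauchy}
Let $F:L\to\C^m$ be an immersion of a connected $m$-manifold, and $N\subset\C^m$ a closed embedded $m$-dimensional submanifold, both satisfying $H=\alpha F^\perp$. Suppose that $F(p)\in N$ and $T_pL=T_{F(p)}N$ for all $p$ in a nonempty hypersurface $\Sigma\subset L$. Then $F(L)\subset N$.
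\end{lem}

\begin{proof}
Locally each submanifold is the graph, over a plane through $0$, of a solution $u$ of the real analytic elliptic system
\[
\textstyle\sum_{j,k}g^{jk}(\nabla u)\,\partial_j\partial_ku=\alpha\bigl(u-\sum_jx_j\partial_ju\bigr),
\]
where $g_{jk}=\delta_{jk}+\partial_ju\cdot\partial_ku$. Smooth solutions of such systems are real analytic \cite{Morr}. Near a point of $\Sigma$ we may use the same plane for both, and the two solutions then agree to first order along a hypersurface. The system can be solved for the second normal derivative, so by induction they agree to all orders there. Hence they coincide nearby. The set of points of $L$ with a neighbourhood mapped into $N$ is thus nonempty and open. It is closed because $L,N$ are analytic and $N$ is closed.
\end{proof}

\subsection{Lawlor necks and Joyce--Lee--Tsui expanders}\label{s32}

For $\bs\phi\in(0,\pi)^m$ write $|\bs\phi|=\phi_1+\cdots+\phi_m$, $D_{\bs\phi}=\diag(e^{i\phi_1},\ldots,e^{i\phi_m})$, $\Pi_{\bs\phi}=D_{\bs\phi}\R^m$ and $\Pi_0=\R^m$.

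\begin{ex}\label{necks}
Given $\alpha\ge0$ and $\bs a\in(0,\infty)^m$, define smooth functions of $y\in\R$ by
\begin{gather*}
P(y)=y^{-2}\Bigl(e^{\alpha y^2}\prod_{k=1}^m(1+a_ky^2)-1\Bigr),\qquad
\psi_k(y)=\int_{-\infty}^y\frac{\dd t}{(a_k^{-1}+t^2)\sqrt{P(t)}},\\
z_k(y)=e^{i\psi_k(y)}(a_k^{-1}+y^2)^{1/2}.
\end{gather*}
Put $\phi_k(\bs a)=\psi_k(+\infty)$ and
\[
N^\alpha_{\bs a}=\bigl\{(z_1(y)x_1,\ldots,z_m(y)x_m):y\in\R,\ x\in\cS^{m-1}\bigr\}.
\]
The following facts are due to Lawlor \cite{Lawl} for $\alpha=0$ (see also \cite[Ch.~7]{Harv}), and to Joyce, Lee and Tsui \cite[Th.s C \& D]{JLT} for $\alpha>0$. The set $N^\alpha_{\bs a}$ is a closed, embedded Lagrangian diffeomorphic to $\cS^{m-1}\times\R$. It satisfies $H=\alpha F^\perp$ and is Asymptotically Conical with cone $\Pi_0\cup\Pi_{\bs\phi(\bs a)}$. Moreover:
\begin{itemize}
\item[(i)] If $\alpha=0$ it is special Lagrangian. With $A=\frac12\int_\R P^{-1/2}\dd y$, the map $\bs a\mapsto(\bs\phi,A)$ is a bijection onto $\{\bs\phi\in(0,\pi)^m:|\bs\phi|=\pi\}\times(0,\infty)$. We call $L_{\bs\phi,A}=N^0_{\bs a}$ a {\it Lawlor neck}.
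\item[(ii)] If $\alpha>0$, the map $\bs a\mapsto\bs\phi$ is a bijection onto $\{\bs\phi\in(0,\pi)^m:|\bs\phi|<\pi\}$. We call $L^\alpha_{\bs\phi}=N^\alpha_{\bs a}$ a {\it Joyce--Lee--Tsui expander}.
\end{itemize}
\end{ex}

\begin{lem}\label{model}
Let $\alpha\ge0$ and $\gamma\in(0,\pi)$, and let $\cE\subset\R^m$ be an ellipsoid centred at $0$, with unit normal $\bs n$. Then there are $\bs a$ and $U\in{\rm U}(m)$ such that $UN^\alpha_{\bs a}$ contains $\cE$ and has tangent plane $T_x\cE\oplus\R e^{i\gamma}\bs n$ at each $x\in\cE$.
\end{lem}

\begin{proof}
After applying an element of ${\rm O}(m)$ we have $\cE=\{\sum x_k^2/b_k=1\}$. For any $y$ with $y^2<\min b_k$, put $a_k=(b_k-y^2)^{-1}$. Then $U=\diag(e^{-i\psi_k(y)})$ maps the slice of $N^\alpha_{\bs a}$ with parameter $y$ onto $\cE$. Since
\[
z_k'(y)/z_k(y)=\bigl(y+iP(y)^{-1/2}\bigr)/b_k,
\]
the tangent planes along $\cE$ are as required if $y\sqrt{P(y)}=\cot\gamma$. For our choice of $\bs a$,
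\[
y\sqrt{P(y)}=\sign(y)\Bigl(e^{\alpha y^2}\prod_{k=1}^m\frac{b_k}{b_k-y^2}-1\Bigr)^{1/2}.
\]
The right side is continuous on the interval $y^2<\min b_k$, and tends to $-\infty$ and $+\infty$ at its two ends. So it takes the value $\cot\gamma$.
\end{proof}

\subsection{Decay of the ends}\label{s33}

From now on $L$ is admissible. Our main barrier is
\[
G=(1+r^2)^{(2-m)/2}e^{-\alpha r^2/2}.
\]

\begin{lem}\label{barrier}
We have $\cL G<0$ on $L$, and $\cL(G^{5/4})>0$ on $E_1\cup E_2$ if $R$ is large.
\end{lem}

\begin{proof}
Put $\kappa=\alpha+(m-2)/(1+r^2)$. For $t>0$, equation \eqref{radial} gives
\[
\frac{\cL(G^t)}{tG^t}=-\kappa(m+\alpha r^2)+\Bigl(t\kappa^2+\frac{2(m-2)}{(1+r^2)^2}\Bigr)|F^\top|^2.
\]
For $t=1$ use $|F^\top|\le r$ and $\kappa r^2\le\alpha r^2+m-2$. The right side is then at most $-2\kappa+2(m-2)r^2/(1+r^2)^2<0$. For $t=\frac54$ use $|F^\top|/r\to1$. The right side is then asymptotic to $\frac14\alpha^2r^2$ if $\alpha>0$, and to $\frac14(m-2)^2r^{-2}$ if $\alpha=0$.
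\end{proof}

\begin{prop}\label{decay}
There is $\bs c\in\C^m$ with $\dist(F-\bs c,\Pi_j)=O(r^{-3/2})$ on $E_j$ for $j=1,2$. If $\alpha>0$ or $\rho<0$ then $\bs c=0$.
\end{prop}

\begin{proof}
Suppose $\alpha>0$. By \eqref{radial}, $Q=(r^2+m/\alpha)^{1/2}$ satisfies $\cL Q\le\alpha Q$. Let $\ell$ be a linear function vanishing on $\Pi_j$, so that $\ell=o(r)$ on $E_j$, and choose $C>0$ with $\ell\le CG$ on $\partial E_j$. For $\epsilon>0$, the function $\ell-CG-\epsilon Q$ is a subsolution of $\cL-\alpha$, and is negative on $\partial E_j$ and near infinity. So it is nonpositive on $E_j$. Letting $\epsilon\to0$ and treating $-\ell$ likewise gives $\dist(F,\Pi_j)=O(G)$, which decays exponentially.

Suppose $\alpha=0$. Extend the function $f=f_j$ of \eqref{graph} smoothly to all of $\Pi_j\cong\R^m$. Near infinity the phase of the graph is constant and $\Hess f\to0$, so $\tr\arctan\Hess f=0$. Thus, writing $\Delta_0$ for the Euclidean Laplacian, $\Delta_0f$ is a smooth function of $\Hess f$ vanishing to third order at $0$. We claim that for irrational $\tau\in(-\frac12,2)$,
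\begin{equation}\label{iterate}
f=\text{affine}+O_*(|x|^\tau)\quad\Longrightarrow\quad f=\text{affine}+O_*(|x|^\sigma),
\end{equation}
where $\sigma=\max(3\tau-4,-\frac12)$.

Indeed, the hypothesis gives $\Delta_0f=O_*(|x|^{3\tau-6})=O_*(|x|^{\sigma-2})$. Let $\Gamma_\sigma(x,\xi)$ be the Newtonian kernel $\Gamma(x-\xi)$, minus the terms of degree less than $\sigma$ in its Taylor expansion at $x=0$. As $\sigma\in(2-m,2)\setminus\{0,1\}$, the integral $\int|\Gamma_\sigma(x,\xi)|\,|\xi|^{\sigma-2}\dd\xi$ converges for $x\ne0$, and by scaling it is a constant times $|x|^\sigma$. Hence $u(x)=\int\Gamma_\sigma(x,\xi)\Delta_0f(\xi)\,\dd\xi$ solves $\Delta_0u=\Delta_0f$ and is $O(|x|^\sigma)$. Interior estimates on balls of radius $|x|/2$ give $u=O_*(|x|^\sigma)$. Finally $f-u$ is harmonic and $o(|x|^2)$, so it is affine. This proves \eqref{iterate}.

Start from an irrational $\tau$ with $\max(\rho,1)<\tau<2$. Each use of \eqref{iterate} triples $2-\tau$ until the exponent reaches $-\frac12$. So $\nabla f_j=v_j+O(|x|^{-3/2})$ for some $v_j\in\Pi_j$. The affine planes $\Pi_1+Jv_1$ and $\Pi_2+Jv_2$ are transverse, and we let $\bs c$ be their intersection point. If $\rho<0$ then $v_1=v_2=0$, so $\bs c=0$.
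\end{proof}

\subsection{A harmonic function separating the ends}\label{s34}

\begin{prop}\label{harmonic}
Suppose $L$ is connected. Then there are a smooth $h:L\to(0,1)$ with $\cL h=0$, and a constant $C>0$, such that
\begin{equation}\label{hbounds}
C^{-1}G^{5/4}\le h\le CG\ \text{ on }E_1,\qquad C^{-1}G^{5/4}\le1-h\le CG\ \text{ on }E_2.
\end{equation}
Moreover $\theta=\theta_1+(\theta_2-\theta_1)h$.
\end{prop}

\begin{proof}
For $R'>R$, solve $\cL h_{R'}=0$ on the compact domain $\{r\le R'\}$, with boundary values $0$ in $E_1$ and $1$ in $E_2$. Then $0\le h_{R'}\le1$. Choose $C$ with $CG\ge1$ on $\{r=R\}$. By Lemma \ref{barrier} and the maximum principle, $h_{R'}\le CG$ in $E_1$ and $1-h_{R'}\le CG$ in $E_2$. By interior estimates, a subsequence converges as $R'\to\infty$ to a solution $h$ obeying these upper bounds. It is not constant, so $0<h<1$ by the strong maximum principle.

Increase $C$ so that the lower bounds in \eqref{hbounds} hold on $\{r=R\}$. They then hold on the ends, because $G^{5/4}$ is a subsolution there and tends to $0$. Lastly, by \eqref{phase} the function $\theta-\theta_1-(\theta_2-\theta_1)h$ is annihilated by $\cL$. It tends to $0$ at infinity, so it vanishes.
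\end{proof}

\section{Uniqueness theorems}\label{s4}

Our first result contains Theorems \ref{thmA} and \ref{thmB}. The second identifies $L$ when the cone is in standard position, and recovers \cite[Th.s 4.1 \& 4.2]{IJO}. Both are proved in \S\ref{s43}--\S\ref{s44}.

\begin{thm}\label{main}
Let $F:L\to\C^m$ be admissible, with $m\ge3$ and $\alpha\ge0$, and let $\bs c$ be as in Proposition \ref{decay}. Then one of the following holds:
\begin{itemize}
\item[{\bf(a)}] $L$ has two components, which $F-\bs c$ maps diffeomorphically onto $\Pi_1$ and $\Pi_2$.
\item[{\bf(b)}] $F-\bs c$ is an embedding with image $UN^\alpha_{\bs a}$, for some $U\in{\rm U}(m)$ and $\bs a\in(0,\infty)^m$.
\end{itemize}
\end{thm}

\begin{thm}\label{normal}
In case {\bf(b)} of Theorem \ref{main}, suppose the cone is $\Pi_0\cup\Pi_{\bs\phi}$, and write $\bs\phi^*=(\pi-\phi_1,\ldots,\pi-\phi_m)$.
\begin{itemize}
\item[{\bf(i)}] If $\alpha=0$, then either $|\bs\phi|=\pi$ and $L=L_{\bs\phi,A}+\bs c$, or $|\bs\phi|=(m-1)\pi$ and $L=D_{\bs\phi}L_{\bs\phi^*,A}+\bs c$. Here $A>0$ and $\bs c$ are unique.
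\item[{\bf(ii)}] If $\alpha>0$, then either $|\bs\phi|<\pi$ and $L=L^\alpha_{\bs\phi}$, or $|\bs\phi|>(m-1)\pi$ and $L=D_{\bs\phi}L^\alpha_{\bs\phi^*}$.
\end{itemize}
For all other $\bs\phi$, only case {\bf(a)} occurs.
\end{thm}

If $\bs c\ne0$ then $\alpha=0$, and $F-\bs c$ is again admissible. So until the end of \S\ref{s43} we assume that $\bs c=0$. In \S\ref{s41}--\S\ref{s42} we also assume that $L$ is connected, and take $h$ from Proposition \ref{harmonic}.

\subsection{The two-point maximum principle}\label{s41}

Define
\[
Z=\{(p,q)\in L\times L:h(p)=h(q)\},\qquad W(p,q)=\omega(F(p),F(q)).
\]

\begin{prop}\label{twopoint}
The function $W$ vanishes on $Z$.
\end{prop}

\begin{proof}
{\it Step 1: $W$ tends to $0$ at infinity in $Z$.} By symmetry it is enough to consider $(p,q)\in Z$ with $p\to\infty$ in $E_1$. Then $h(q)=h(p)\to0$, so $q\to\infty$ in $E_1$ too, and \eqref{hbounds} gives $G(q)^{5/4}\le C^2G(p)$. If $r(p)\ge2r(q)$, the exponential factor of $G(p)$ is at most that of $G(q)^{5/4}$, and comparing the remaining factors gives $r(p)=O(r(q)^{5/4})$. This bound is trivial if $r(p)<2r(q)$, and it holds equally with $p,q$ exchanged. Since $\omega$ vanishes on $\Pi_1$, Proposition \ref{decay} yields
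\[
|W(p,q)|\le r(p)\dist(F(q),\Pi_1)+r(q)\dist(F(p),\Pi_1)=O\bigl(r(q)^{-1/4}+r(p)^{-1/4}\bigr).
\]

{\it Step 2: an interior maximum.} Suppose $W$ is not identically zero on $Z$. As $W$ is antisymmetric, we can fix $\epsilon>0$ so that
\[
\Psi(p,q)=W(p,q)-\epsilon G(p)-\epsilon G(q)
\]
has positive supremum $\mu$ on $Z$. By Step 1 this is attained, on a compact set $Z_0\subset Z$. Choose a compact neighbourhood $K$ of $Z_0$ in $L\times L$ on which $W>0$. By Lemma \ref{barrier} there is $\delta>0$ with $-\epsilon\cL G(p)\ge\delta$ and $-\epsilon\cL G(q)\ge\delta$ for all $(p,q)\in K$.

The set $Z$ may be singular, so we penalize the constraint. Put $\eta(p,q)=h(p)-h(q)$, and let $(p_n,q_n)$ maximize $\Psi-n\eta^2$ on $K$. The maximum is at least $\mu$. Hence $\eta(p_n,q_n)\to0$ as $n\to\infty$, and every limit point of $(p_n,q_n)$ lies in $Z_0$. So for large $n$, the point $(p_n,q_n)$ is interior to $K$.

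\smallskip
{\it Step 3: the second derivative test.} Fix such an $n$, and set $\Phi=\Psi-\lambda\eta$, where $\lambda$ is the constant $2n\,\eta(p_n,q_n)$. At $(p_n,q_n)$ we have
\[
\dd\Phi=\dd(\Psi-n\eta^2)=0,\qquad\Hess\Phi-2n\,\dd\eta\otimes\dd\eta=\Hess(\Psi-n\eta^2)\le0.
\]
Let $\Delta_p,\cL_p$ denote the operators acting on the first variable, and $\Delta_q$ the Laplacian in the second. The function $W$ is linear in $F(p)$. So $\dd\Phi=0$, \eqref{linear} and $\cL h=0$ give, at $(p_n,q_n)$,
\[
\Delta_p\Phi=\cL_p\Phi=\alpha W-\epsilon\cL G(p_n)\ge\delta.
\]
In the same way $\Delta_q\Phi\ge\delta$.

Choose unit vectors $e_1\in T_{p_n}L$ and $e_1'\in T_{q_n}L$, and numbers $\beta,\beta'\ge0$ with $\beta^2+\beta'^2=1$, such that
\[
\nabla h(p_n)=|\nabla h(p_n)|e_1,\quad\nabla h(q_n)=|\nabla h(q_n)|e_1',\quad\beta|\nabla h(p_n)|=\beta'|\nabla h(q_n)|.
\]
This is possible even if one or both gradients vanish. Extend $e_1,e_1'$ to bases as in Lemma \ref{frames}. Each vector $X_j=(\beta e_j,\beta'e_j')$ satisfies $\dd\eta(X_j)=0$, so $\Hess\Phi(X_j,X_j)\le0$. The only term of $\Phi$ with mixed second derivatives is $W$. Summing over $j$, we get
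\[
0\ge\beta^2\Delta_p\Phi+\beta'^2\Delta_q\Phi+2\beta\beta'\sum_{j=1}^m\omega(e_j,e_j')\ge\delta-|\theta(p_n)-\theta(q_n)|.
\]
But $\theta(p_n)-\theta(q_n)=(\theta_2-\theta_1)\eta(p_n,q_n)\to0$ by Proposition \ref{harmonic}. For large $n$ this is a contradiction.
\end{proof}

\subsection{The level sets are ellipsoids}\label{s42}

By Sard's theorem $h$ has a regular value in $(0,1)$. The corresponding level set is nonempty and compact. Let $\Sigma$ be one of its components, a closed $(m-1)$-manifold.

\begin{prop}\label{ellipsoid}
After applying an element of ${\rm U}(m)$, the image $F(\Sigma)$ is an ellipsoid $\cE\subset\R^m$ centred at $0$. There is a constant $\gamma\in(0,\pi)$ with $T_pL=T_{F(p)}\cE\oplus\R e^{i\gamma}\bs n$ for all $p\in\Sigma$, where $\bs n$ is the unit normal of $\cE$.
\end{prop}

\begin{proof}
By Proposition \ref{twopoint}, $F(\Sigma)$ spans an isotropic subspace. So after a unitary transformation we have $F(\Sigma)\subset\R^m$. A closed $(m-1)$-manifold cannot be immersed in $\R^{m-1}$, so $F(\Sigma)$ spans $\R^m$.

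Along $\Sigma$ put $\nu=\nabla h/|\nabla h|^2$. This vector is orthogonal to $T\Sigma$, and also to $JT\Sigma$ as $L$ is Lagrangian. Hence $\nu=e^{i\gamma}\xi$, where $\gamma\in[0,\pi)$ and $\xi\in\R^m$ is a nonzero normal vector to $\Sigma$. Then $T_pL=T_p\Sigma\oplus\R e^{i\gamma}\xi$ has phase $\gamma$. The phase is a function of $h$, so $\gamma$ is constant on $\Sigma$. If $\gamma=0$, Lemma \ref{cauchy} with $N=\R^m$ gives $F(L)\subset\R^m$, which is absurd as $L$ is asymptotic to two different planes. Thus $\sin\gamma\ne0$.

Let $p,q\in\Sigma$. Near $(p,q)$ the set $Z$ is a smooth hypersurface, and $(\nu(p),\nu(q))$ is tangent to it. Differentiating $W|_Z=0$ in this direction gives
\[
0=\omega(\nu(p),F(q))+\omega(F(p),\nu(q))=\sin\gamma\,\bigl(F(p)\cdot\xi(q)-\xi(p)\cdot F(q)\bigr).
\]
So $\xi(p)\cdot F(q)=F(p)\cdot\xi(q)$ for all $p,q\in\Sigma$. Taking $m$ points $q$ whose images form a basis of $\R^m$, we see that $\xi=SF$ on $\Sigma$ for a constant real matrix $S$. The same identity then shows that $S$ is symmetric. On $\Sigma$ we therefore have $\dd(F\cdot SF)=2\xi\cdot\dd F=0$.

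It follows that $F(\Sigma)$ is a compact open subset of the smooth hypersurface $\{x\in\R^m:x\cdot Sx=k,\ Sx\ne0\}$, for some $k\in\R$. If $S$ is singular, or nonsingular and indefinite, every component of this hypersurface is unbounded. So $S$ is definite, and $F(\Sigma)$ is an ellipsoid centred at $0$.
\end{proof}

\subsection{Proof of Theorems \ref{main}, \ref{thmA} and \ref{thmB}}\label{s43}

No component of $L$ is compact, since $\cL G<0$ cannot hold at a minimum of $G$. So each component contains $E_1$ or $E_2$.

Suppose $L$ is disconnected. Then it has two components $L_j\supset E_j$. Let $\ell$ be a linear function vanishing on $\Pi_j$. On $L_j$ it satisfies \eqref{linear}, and tends to $0$ at infinity by Proposition \ref{decay}. By the maximum principle it vanishes on $L_j$. Thus $F:L_j\to\Pi_j$ is a proper local diffeomorphism, hence a covering, hence a diffeomorphism. This is case (a).

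Suppose $L$ is connected. By Proposition \ref{ellipsoid} and Lemma \ref{model}, there is $N=UN^\alpha_{\bs a}$ which contains $F(\Sigma)$ and is tangent to $L$ along it. Lemma \ref{cauchy} gives $F(L)\subset N$. Again $F:L\to N$ is a covering, and $N\cong\cS^{m-1}\times\R$ is simply connected. So $F$ is a diffeomorphism onto $N$. This is case (b), and Theorem \ref{main} is proved.

Theorem \ref{thmB} is the case $\alpha>0$. In Theorem \ref{thmA} we have $\alpha=0$, and it remains to arrange that $U\in{\rm SU}(m)$. Both $L$ and $N^0_{\bs a}$ have phase $0$ modulo $\pi$, so $\det U=\pm1$. If $\det U=-1$, compose $U$ with the reflection $z_1\mapsto-z_1$, which preserves $N^0_{\bs a}$.\qed

\subsection{Proof of Theorem \ref{normal}}\label{s44}

We have $L-\bs c=UN^\alpha_{\bs a}$, so $U$ maps $\Pi_0\cup\Pi_{\bs\phi(\bs a)}$ onto $\Pi_0\cup\Pi_{\bs\phi}$.

First suppose $U\Pi_0=\Pi_0$. Then $U\in{\rm O}(m)$, and $U\Pi_{\bs\phi(\bs a)}=\Pi_{\bs\phi}$ gives $UD_{\bs\phi(\bs a)}^2U^{-1}=D_{\bs\phi}^2$. So after permuting the $a_k$, and changing $U$ accordingly, we have $\bs\phi(\bs a)=\bs\phi$, and $U$ commutes with $D_{\bs\phi}^2$. The integral defining $\psi_k$ shows that $\phi_j=\phi_k$ only if $a_j=a_k$. Hence $U$ commutes with $\diag(z_1(y),\ldots,z_m(y))$ for every $y$, and preserves $N^\alpha_{\bs a}$. Thus $L-\bs c=N^\alpha_{\bs a}$ with $\bs\phi(\bs a)=\bs\phi$.

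Otherwise $U\Pi_0=\Pi_{\bs\phi}$. The first case then applies to $D_{\bs\phi}^{-1}(L-\bs c)$, whose cone is $\Pi_0\cup\Pi_{\bs\phi^*}$. So $L-\bs c=D_{\bs\phi}N^\alpha_{\bs a}$ with $\bs\phi(\bs a)=\bs\phi^*$.

Since $|\bs\phi^*|=m\pi-|\bs\phi|$, the alternatives in (i) and (ii) now follow from Example \ref{necks}(i),(ii). The affine planes asymptotic to $L$ determine $\bs c$. Finally $A$ is unique, because $L_{\bs\phi,t^2A}=tL_{\bs\phi,A}$ for $t>0$ and $\dist(0,L_{\bs\phi,A})>0$.\qed

\begin{thebibliography}{99}

\bibitem{AbSm} M. Abouzaid and I. Smith, {\it Exact Lagrangians in plumbings}, Geom. Funct. Anal. 22 (2012), 785--831.

\bibitem{Bren} S. Brendle, {\it Two-point functions and their applications in geometry}, Bull. Amer. Math. Soc. 51 (2014), 581--596. arXiv:1402.1748.

\bibitem{CQZ} S.-C. Chang, H. Qiu and L. Zhang, {\it Lawlor neck blow-ups for rational Lagrangian mean curvature flow in $\C^n$}, arXiv:2612.09478, 2026.

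\bibitem{CIL} M.G. Crandall, H. Ishii and P.-L. Lions, {\it User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{GiTr} D. Gilbarg and N.S. Trudinger, {\it Elliptic partial differential equations of second order}, second edition, Springer, 1983.

\bibitem{Harv} F.R. Harvey, {\it Spinors and calibrations}, Academic Press, 1990.

\bibitem{HaLa} R. Harvey and H.B. Lawson, {\it Calibrated geometries}, Acta Math. 148 (1982), 47--157.

\bibitem{IJO} Y. Imagi, D. Joyce and J. Oliveira dos Santos, {\it Uniqueness results for special Lagrangians and Lagrangian mean curvature flow expanders in $\C^m$}, Duke Math. J. 165 (2016), 847--933. arXiv:1404.0271.

\bibitem{JLT} D. Joyce, Y.-I. Lee and M.-P. Tsui, {\it Self-similar solutions and translating solitons for Lagrangian mean curvature flow}, J. Differential Geom. 84 (2010), 127--161. arXiv:0801.3721.

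\bibitem{Lawl} G. Lawlor, {\it The angle criterion}, Invent. Math. 95 (1989), 437--446.

\bibitem{Lee} J. Lee, {\it Stationary integral cycles asymptotic to a pair of oriented $n$-planes in $\R^{2n}$}, arXiv:2610.37816, 2026.

\bibitem{LiWa} X. Li and Z. Wang, {\it Stationary integral cycles asymptotic to a pair of transverse oriented $n$-planes at infinity}, arXiv:2611.14410, 2026.

\bibitem{LoNe} J.D. Lotay and A. Neves, {\it Uniqueness of Lagrangian self-expanders}, Geom. Topol. 17 (2013), 2689--2729.

\bibitem{Morr} C.B. Morrey, {\it On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. 80 (1958), 198--218.

\bibitem{RoRu} J.-P. Rosay and W. Rudin, {\it A maximum principle for sums of subharmonic functions, and the convexity of level sets}, Michigan Math. J. 36 (1989), 95--111.

\bibitem{ThYa} R.P. Thomas and S.-T. Yau, {\it Special Lagrangians, stable bundles and mean curvature flow}, Comm. Anal. Geom. 10 (2002), 1075--1113.

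\bibitem{Wein} B. Weinkove, {\it Convexity of level sets and a two-point function}, Pacific J. Math. 295 (2018), 499--509.

\end{thebibliography}

\end{document}
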